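\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\pair}[1]{{\left\langle#1\right\rangle}}
\newcommand{\set}[1]{{\left\{#1\right\}}}
\newcommand{\xmid}{\;\middle|\;}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
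\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\Gdim}{G-dim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pdim}{pdim}

\numberwithin{equation}{section}

\begin{document}

\title[Residual duality by linkage]
{Residual duality by linkage with application to logarithmic differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Delphine Pol characterized free singularities of codimension $k$ by the projective dimension of their multi-logarithmic $k$-forms.
Mathias Schulze and Laura Tozzo derived her criterion from a duality theorem for modules that are reflexive with respect to a Gorenstein ideal of a Gorenstein ring.
Both proofs pass through higher Ext modules and spectral sequences.
We give a short elementary proof of the Schulze--Tozzo theorem.
The module in question embeds into a free module, and the quotient is linked to the Jacobian module.
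The theorem then follows from the Depth Lemma and the classical linkage argument of Peskine and Szpiro.
We also recover its restricted version, under fewer hypotheses, and its application to multi-logarithmic forms.
\end{abstract}

\subjclass[2020]{Primary 13H10; Secondary 13C14, 13C40, 32A27}

\keywords{Duality, Gorenstein, linkage, logarithmic differential form, free singularity}

\maketitle
\tableofcontents

\section{Introduction}

A reduced hypersurface in $Y=(\CC^n,0)$ is free in the sense of Kyoji Saito if its logarithmic $1$-forms make up a free module (see \cite{Sai80}).
Aleksandrov and Terao recognized this as the Cohen--Macaulay property of the Jacobian ideal (see \cite{Ale88,Ter80}).

Both conditions have counterparts for a reduced equidimensional germ $X\subseteq Y$ of codimension $k$.
They are formulated by means of a reduced complete intersection $C\supseteq X$ of the same codimension.
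Logarithmic forms give way to the modules $\Omega^q(\log X/C)$ of multi-logarithmic forms, which go back to Aleksandrov and Tsikh (see \cite{AT01,Ale14,Pol16}).
The germ $X$ is called free if the image in $\OO_X$ of the Jacobian ideal of $C$ is maximal Cohen--Macaulay.
The two notions are tied together by the following result (see \cite[Thm.~4.2.22]{Pol16} and \cite[\S4]{Pol20}).

\begin{thm}[Pol]\label{pol}
Suppose that $1\le k<n$.
Then $\Omega^k(\log X/C)$ has projective dimension at least $k-1$, and this bound is attained exactly if $X$ is free.
\end{thm}

Schulze and Tozzo isolated the commutative algebra behind Theorem~\ref{pol} (see \cite{ST18}).
Let $R$ be a Gorenstein local ring and $\ol R=R/I$ a Gorenstein factor ring of codimension $k\ge2$.
Write
\[
-^*:=\Hom_R(-,R),\quad -^I:=\Hom_R(-,I),\quad -^\dagger:=\Hom_R(-,\ol R).
\]
With the choice of canonical module $\omega_R=R$, these are the functors $-^\vee$, $-^I$ and $-^{\ol\vee}$ of \cite{ST18}.
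A finitely generated $R$-module $M$ is \emph{$I$-reflexive} if evaluation $M\to M^{II}$ is bijective.
An \emph{$I$-free approximation} of $M$ is an exact sequence
\begin{equation}\label{approx}
0\longrightarrow IF\overset{\iota}{\longrightarrow}M\overset{\rho}{\longrightarrow}W\longrightarrow0
\end{equation}
with $F$ free and $IW=0$.
The rank of $F$ is finite because $IF$ is finitely generated.
Restriction identifies $F^*$ with $(IF)^I$ (see Lemma~\ref{dual}).
The map $\lambda:=\iota^I$ and its cokernel then form the \emph{$I$-dual} sequence
\begin{equation}\label{idual}
0\longleftarrow V\overset{\alpha}{\longleftarrow}F^*\overset{\lambda}{\longleftarrow}M^I\longleftarrow0.
\end{equation}
In the geometric situation $M$ consists of multi-logarithmic forms, $W$ of their residues, and $V$ is a Jacobian module.
The purpose of this article is a simple proof of the main result of Schulze and Tozzo (see \cite[Thm.~1.2]{ST18}).

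\begin{thm}[Schulze--Tozzo]\label{main}
Let $I$ be an ideal of height $k\ge2$ in a local ring $R$, and suppose that $R$ and $\ol R=R/I$ are Gorenstein.
Let $M$ be a finitely generated $I$-reflexive $R$-module with an $I$-free approximation~\eqref{approx}, where $W\ne0$, and with $I$-dual~\eqref{idual}.
\begin{enumerate}[(a)]
\item There is a canonical identification $W=V^\dagger$.
\item The $\ol R$-module $V$ is maximal Cohen--Macaulay if and only if $\Gdim(M)\le k-1$.
If so, then $V=W^\dagger$, and $V$ is a reflexive $\ol R$-module.
\item If $\ol R\otimes\alpha$ is not injective, then $\Gdim(M)\ge k-1$.
\end{enumerate}
\end{thm}

The original proof reads $\Gdim(M)$ off the long exact Ext sequence of \eqref{approx} (see \cite[\S\S2.1--2.4]{ST18}).
This makes it necessary to match the connecting map $\Ext_R^{k-1}(IF,R)\to\Ext_R^k(W,R)$ with $\ol R\otimes\alpha$, which is done with an injective resolution, two spectral sequences and a diagram chase.
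Part (a) takes another chase in a double complex.
Pol's proof of Theorem~\ref{pol} relies on Koszul complexes and change of rings spectral sequences (see \cite[\S4]{Pol20}).
We know of no other proofs.

\smallskip

In \S\ref{algebra} we avoid these steps by working with a different quotient.
One has $IF\subseteq M\subseteq F$, and we use $F/M$ in place of $W=M/IF$ to measure $M$.
By the Depth Lemma, $\Gdim(M)\le k-1$ just says that $F/M$ is maximal Cohen--Macaulay over $\ol R$.
Moreover, $I$-duality interchanges $F/M$ and $V=F^*/M^I$.
So it suffices to pass the Cohen--Macaulay property in one direction, and this is done by dualizing one short exact sequence of $\ol R$-modules.

That last step is classical.
For $F=R$ the modules $M$ and $M^I=I:M$ are ideals linked by $I$, and it is the argument of Peskine and Szpiro (see \cite[Prop.~1.3]{PS74}).
Versions for modules are due to Yoshino and Isogawa and to Martsinkovsky and Strooker (see \cite{YI00} and \cite[Prop.~8]{MS04}).
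The other ingredients have precedents too.
The map $M\to F$ is constructed in \cite[Lem.~2.7]{ST18}.
For multi-logarithmic forms, Pol computes duals inside free modules, following Saito, and she applies the Depth Lemma to the analogue of \eqref{idual} (see \cite[(1.6)]{Sai80} and \cite[\S3.1, Prop.~4.2]{Pol20}).
Our contribution is the reduction of Theorem~\ref{main} to linkage.
None of the results just mentioned is assumed: the proof uses only the four standard facts listed at the start of \S\ref{algebra}.

Schulze and Tozzo extend Theorem~\ref{main} to approximations restricted to a factor ring of $\ol R$, subject to a condition at the associated primes of $\ol R$.
Corollary~\ref{restricted} shows that this condition can be dropped.

\smallskip

In \S\ref{geometry} we deduce the following generalization of Theorem~\ref{pol}.
It involves the modules $\omega_X^p$ of regular meromorphic $p$-forms, the dualizing module $\omega_X$ and the Jacobian modules $\J_X^p$.
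For $X$ Cohen--Macaulay and $k\ge2$ it is \cite[Thm.~1.3]{ST18}, and the case $q=k$ is due to Pol.

\begin{thm}\label{forms}
Let $C\subseteq Y=(\CC^n,0)$ be a reduced complete intersection of codimension $k\ge1$, let $X$ be a nonempty reduced union of irreducible components of $C$, and let $k\le q<n$.
Then
\[
\omega_X^{q-k}=\Hom_{\OO_X}(\J_X^{n-q},\omega_X),\qquad\pdim(\Omega^q(\log X/C))\ge k-1.
\]
The bound is attained exactly if $\J_X^{n-q}$ is maximal Cohen--Macaulay.
If so, then $\J_X^{n-q}$ is $\omega_X$-reflexive and equals $\Hom_{\OO_X}(\omega_X^{q-k},\omega_X)$.
\end{thm}

\section{Linkage over Gorenstein rings}\label{algebra}

Throughout this section $R$ is a Gorenstein local ring of dimension $n$, and $I$ is an ideal of height $k\ge1$ such that $\ol R=R/I$ is Gorenstein.
Thus $\grade(I)=k$ and $\dim(\ol R)=n-k$.
All modules are finitely generated, and canonical isomorphisms are written as equalities.
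A nonzero $\ol R$-module has the same depth over $R$ as over $\ol R$.
This depth is at most $n-k$, and equality defines the maximal Cohen--Macaulay $\ol R$-modules.
We count the zero module among them, with depth $\infty$ and Gorenstein dimension $-\infty$.

We use the following facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{rees}
If $IN=0$, then $\Ext^i_R(N,R)=0$ for $i<k$ (see \cite[Prop.~1.2.10]{BH93}).
\item\label{depth}
(Depth Lemma) If $0\to A\to B\to N\to0$ is exact, then
\[
\depth(A)\ge\min\set{\depth(B),\depth(N)+1}.
\]
If moreover $\depth(N)<\depth(B)$, then $\depth(A)=\depth(N)+1$ (see \cite[Prop.~1.2.9]{BH93}).
\item\label{mcm}
If $N$ is a maximal Cohen--Macaulay $\ol R$-module, then so is $N^\dagger$, and $\Ext^1_{\ol R}(N,\ol R)=0$ (see \cite[Thms.~3.3.7, 3.3.10]{BH93}).
\item\label{ab}
(Auslander--Bridger Formula) Every $R$-module $N$ satisfies $\Gdim(N)=n-\depth(N)$ (see \cite[Thms.~17, 29]{Mas00}).
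\end{enumerate}

\subsection{Linked submodules and Gorenstein dimension}

Let $F$ be a free $R$-module and $M$ a submodule with $IF\subseteq M\subseteq F$.

\begin{dfn}
The \emph{link} of $M$ is
\[
M^\perp:=\set{\varphi\in F^*\xmid\varphi(M)\subseteq I}.
\]
Since $IF^*\subseteq M^\perp\subseteq F^*$, it has a link itself, and $M\subseteq M^{\perp\perp}\subseteq F^{**}=F$.
We call $M$ \emph{closed} if $M=M^{\perp\perp}$.
\end{dfn}

All identifications with $\ol R$-duals below are induced by the pairing
\begin{equation}\label{pairing}
F^*\times F\to\ol R,\quad(\varphi,f)\mapsto\varphi(f)+I.
\end{equation}

\begin{lem}\label{link}
We have $M^\perp/IF^*=(F/M)^\dagger$.
If $F/M$ is a maximal Cohen--Macaulay $\ol R$-module, then so is $F^*/M^\perp$, and $F^*/M^\perp=(M/IF)^\dagger$.
\end{lem}

\begin{proof}
The $\ol R$-dual of $0\to M/IF\to F/IF\to F/M\to0$ is the exact sequence
\[
0\longrightarrow(F/M)^\dagger\longrightarrow F^*/IF^*\overset{r}{\longrightarrow}(M/IF)^\dagger\longrightarrow\Ext^1_{\ol R}(F/M,\ol R).
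\]
By definition of the link $\ker(r)=M^\perp/IF^*$, which is the first claim.
If $F/M$ is maximal Cohen--Macaulay, then so is $M/IF$ by \ref{depth}.
By \ref{mcm} the map $r$ is then surjective and its target is maximal Cohen--Macaulay.
\end{proof}

\begin{prp}\label{closed}
Suppose that $M$ is closed, and set $W:=M/IF$ and $V:=F^*/M^\perp$.
\begin{enumerate}[(a)]
\item We have $W=V^\dagger$.
\item The $\ol R$-module $V$ is maximal Cohen--Macaulay if and only if $\Gdim(M)\le k-1$.
If so, then $V=W^\dagger$, and $V$ is a reflexive $\ol R$-module.
\item If $M\ne F$, then $\Gdim(M)\ge k-1$.
\end{enumerate}
\end{prp}

\begin{proof}
Lemma~\ref{link} for $M^\perp$ gives $V^\dagger=M^{\perp\perp}/IF=W$.
The same lemma, for $M$ and for $M^\perp$, shows that $F/M$ is maximal Cohen--Macaulay if and only if $V$ is, and that then $V=W^\dagger$.
As both identifications come from \eqref{pairing}, the latter is the evaluation map $V\to V^{\dagger\dagger}=W^\dagger$, so $V$ is reflexive in this case.

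It remains to relate $F/M$ to $\Gdim(M)$.
If $M=F$, then $F/M=0$ and $\Gdim(M)\le0$, so both conditions in (b) hold.
Otherwise $\depth(F/M)\le n-k<\depth(F)$, and \ref{ab} and \ref{depth} give
\[
\Gdim(M)=n-\depth(M)=n-1-\depth(F/M)\ge k-1,
\]
with equality if and only if $F/M$ is maximal Cohen--Macaulay over $\ol R$.
\end{proof}

\subsection{\texorpdfstring{$I$}{I}-duality as linkage}

For the rest of this section let $k\ge2$.

\begin{lem}\label{dual}
Let $F$ be free and $IF\subseteq M\subseteq F$.
Then restriction $M^\perp\to M^I$ is bijective.
In particular $F^*=(IF)^I$, and $M$ is $I$-reflexive if and only if it is closed.
\end{lem}

\begin{proof}
By \ref{rees}, $\Hom_R(F/M,R)=0=\Ext^1_R(F/M,R)$.
So restriction $F^*\to M^*$ is bijective, and the preimage of $M^I\subseteq M^*$ is $M^\perp$.
Applying this to $M^\perp\subseteq F^*$ as well, we obtain a bijection
\[
M^{\perp\perp}\to(M^\perp)^I=M^{II},\quad f\mapsto(\varphi\mapsto\varphi(f)).
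\]
Its restriction to $M\subseteq M^{\perp\perp}$ is the evaluation map $M\to M^{II}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \ref{rees}, $\Ext^1_R(W,F)=0$.
Hence there is a map $\kappa\colon M\to F$ such that $\kappa\circ\iota$ is the inclusion $IF\subseteq F$.
Its kernel meets $\iota(IF)$ trivially, so it embeds into $W$ and is killed by $I$.
But $I$ contains a non-zerodivisor of $R$, which is also one on $M=\Hom_R(M^I,I)$.
Thus $\kappa$ is injective, and we may assume that
\[
IF\subseteq M\subseteq F,\quad W=M/IF.
\]
By Lemma~\ref{dual}, $M$ is closed and the restriction map $\lambda\colon M^I\to(IF)^I$ is the inclusion $M^\perp\subseteq F^*$.
So $V=F^*/M^\perp$, and Proposition~\ref{closed} gives (a) and (b).
It also gives (c): if $M=F$, then $M^\perp=IF^*$ and $\ol R\otimes\alpha$ is bijective.
\end{proof}

\begin{rmk}
In terms of \eqref{approx} and \eqref{idual}, the pairing $V\times W\to\ol R$ sends $(\alpha(\varphi),\rho(m))$ to $\varphi(\kappa(m))+I$.
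So our identifications are the same maps as those of Schulze and Tozzo (see \cite[Lem.~2.9, Prop.~2.13]{ST18}).
\end{rmk}

\subsection{Restricted approximations}

The applications rest on the following source of closed submodules, which is valid for all $k\ge1$.

\begin{rmk}\label{cut}
For any subset $\Phi\subseteq F^*$, the submodule
\[
M=\set{f\in F\xmid\varphi(f)\in I\text{ for all }\varphi\in\Phi}
\]
\emph{cut out by $\Phi$} contains $IF$ and is closed.
Indeed, $\Phi\subseteq M^\perp$ implies $M^{\perp\perp}\subseteq M$.
\end{rmk}

In the situation of Theorem~\ref{main} we regard $M$ as a closed submodule of $F$.
For any proper ideal $J\supseteq I$ of $R$ set $T:=R/J$, $\omega_T:=T^\dagger$ and
\[
M_J:=\set{m\in M\xmid Jm\subseteq IF},\quad W_T:=M_J/IF=\Ann_W(J).
\]
By Lemma~\ref{dual} the $I$-dual of $0\to IF\to M_J\to W_T\to0$ ends in the projection $\alpha^T\colon F^*\to V^T:=F^*/M_J^\perp$.
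The next statement is proved in \cite[Prop.~2.28, Cor.~2.29]{ST18} under an additional hypothesis on $T$.

\begin{cor}\label{restricted}
The module $M_J$ is $I$-reflexive, $V^T$ is a $T$-module, and $W_T=\Hom_T(V^T,\omega_T)$.
Moreover, $V^T$ is maximal Cohen--Macaulay over $T$ if and only if $\Gdim(M_J)\le k-1$.
If so, then $V^T$ is $\omega_T$-reflexive and equals $\Hom_T(W_T,\omega_T)$.
If $T\otimes\alpha^T$ is not injective and $W_T\ne0$, then $\Gdim(M_J)\ge k-1$.
\end{cor}

\begin{proof}
The submodule $M_J$ is cut out by $M^\perp\cup JF^*$.
So it is closed, hence $I$-reflexive, and $JV^T=0$.
On $T$-modules $-^\dagger=\Hom_T(-,\omega_T)$.
If $W_T=0$, then $V^T=0$.
Otherwise the nonzero $T$-module $W_T$ embeds into the free $\ol R$-module $F/IF$, which forces $\dim(T)=\dim(\ol R)$.
In either case $V^T$ is maximal Cohen--Macaulay over $T$ if and only if it is so over $\ol R$.
Finally, $T\otimes\alpha^T$ is bijective if $M_J=F$.
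Now apply Proposition~\ref{closed} to $M_J$.
\end{proof}

\section{Application to multi-logarithmic forms}\label{geometry}

Let $X\subseteq C\subseteq Y$ and $1\le k\le q<n$ be as in Theorem~\ref{forms}.
Denote by $\I_X\supseteq\I_C=\pair{h_1,\dots,h_k}$ the ideals of $X$ and $C$ in $\OO_Y$.
Set $h:=h_1\cdots h_k$ and $d\ul h:=dh_1\wedge\dots\wedge dh_k$, and write $-(D):=-\otimes_{\OO_Y}\OO_Y\frac1h$.
We apply \S\ref{algebra} with
\[
R:=\OO_Y,\quad I:=\I_C,\quad F:=\Omega_Y^q.
\]
Then $F^*=\Theta_Y^q$ is the module of $q$-vector fields.
The following definitions are due to Aleksandrov, Pol, and Schulze and Tozzo (see \cite[Def.~10.1]{Ale14}, \cite[Ch.~4]{Pol16} and \cite[\S3.3]{ST18}).

\begin{dfn}
The \emph{multi-logarithmic $q$-forms} are the elements of $\Omega^q(\log X/C):=M(D)$, where
\[
M:=\set{\omega\in\Omega_Y^q\xmid\I_X\omega\subseteq\I_C\Omega_Y^q,\ d\I_X\wedge\omega\subseteq\I_C\Omega_Y^{q+1}}.
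\]
The \emph{Jacobian module} $\J_X^{n-q}$ is the image of
\[
\alpha^X\colon\Theta_Y^q\to\Hom_{\OO_Y}(\Omega_Y^{q-k},\OO_X),\quad\delta\mapsto\bigl(\xi\mapsto\pair{\delta,d\ul h\wedge\xi}+\I_X\bigr).
\]
\end{dfn}

In \cite{ST18} a fundamental form of $X$ takes the place of $d\ul h$.
The two forms are congruent modulo $\I_X$ and give the same map.
For $q=k$ the Jacobian module is the image in $\OO_X$ of the Jacobian ideal of $C$.

Set $W:=M/IF$.
The multi-logarithmic residue identifies $W(D)$ with the module $\omega_X^{q-k}$ of regular meromorphic forms (see \cite[(1.2)]{Ker84}, \cite[Thm.~10.2]{Ale14} and \cite[\S4.1.3]{Pol16}).
We use this only to name $W(D)$.
The dualizing module of $X$ is $\omega_X=\Hom_{\OO_C}(\OO_X,\OO_C)(D)$.

\begin{lem}\label{generic}
The submodule $M\subseteq F$ is closed, $IF\ne M\ne F$, and $M^\perp=\ker(\alpha^X)$.
\end{lem}

\begin{proof}
The first claim is an instance of Remark~\ref{cut}.
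Let $\pp$ be a minimal prime of $I$ with residue field $K$.
As $C$ is reduced, $\ol R_\pp=K$.
Since kernels commute with localization,
\[
W_\pp=\set{\omega\in K\otimes_R\Omega_Y^q\xmid\I_X\omega=0,\ d\I_X\wedge\omega=0}.
\]
This is zero if $\pp\not\supseteq\I_X$.

Suppose that $\pp\supseteq\I_X$.
Then $(\I_X)_\pp=I_\pp$, and the first condition is void.
For $g\in\I_X$ we can write $ug=\sum_ia_ih_i$ with $u\notin\pp$, whence $u\,dg=\sum_ia_i\,dh_i$ in $K\otimes_R\Omega_Y^1$.
So the second condition says that $dh_i\wedge\omega=0$ for all $i$.
By the Jacobian criterion $dh_1,\dots,dh_k$ are part of a basis of $K\otimes_R\Omega_Y^1$.
Expanding $\omega$ in such a basis yields
\[
W_\pp=d\ul h\wedge(K\otimes_R\Omega_Y^{q-k}).
\]
The dimension $\binom{n-k}{q-k}$ of this space lies strictly between $0$ and $\binom nq$, so $IF\ne M\ne F$.

The ring $\ol R$ embeds into the product of the fields $\ol R_\pp$.
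Therefore $\delta\in F^*$ lies in $M^\perp$ if and only if it annihilates every $W_\pp$.
By the above this means that $\pair{\delta,d\ul h\wedge\Omega_Y^{q-k}}$ is contained in each of the primes $\pp\supseteq\I_X$.
Their intersection is $\I_X$, so the condition is $\alpha^X(\delta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{forms}]
By Lemma~\ref{generic}, Proposition~\ref{closed} applies to $M\ne F$, with $V=\J_X^{n-q}$ and $W(D)=\omega_X^{q-k}$.
Since $R$ is regular, \ref{ab} and the Auslander--Buchsbaum Formula give $\Gdim(M)=\pdim(M)=\pdim(\Omega^q(\log X/C))$.
Every $\OO_X$-module $N$ satisfies $\Hom_{\OO_X}(N,\omega_X)=N^\dagger(D)$, and hence
\[
\Hom_{\OO_X}(\J_X^{n-q},\omega_X)=V^\dagger(D),\quad\Hom_{\OO_X}(\omega_X^{q-k},\omega_X)=W^\dagger.
\]
As $\dim(X)=\dim(C)$, the assertions of Proposition~\ref{closed} become those of the theorem.
\end{proof}

\end{document}
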